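# Stability of position control of traveling waves beyond the equation of motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Using a reduced equation of motion, Löber [arXiv:1312.7753] found an interval of initial offsets for which position control of a traveling wave is stable under every protocol. We treat the full reaction-diffusion system, for infinite times. The fate of the interval is decided by a function $M(\omega)$ that the reduced equation does not contain. If $(1+\omega^2)M$ has a positive lower bound, the interval is exactly the set of offsets that are stable under all weak protocols. If $M$ is negative at one frequency, every nonzero offset can be driven to infinity by an arbitrarily weak protocol. We prove that the first alternative holds for every moving Schlögl front. For slow Schlögl fronts, stability holds for protocols of any amplitude. Both alternatives occur in a family of two-component models that share one equation of motion.

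## I. Introduction

Fronts and pulses in reaction-diffusion systems (RDS) can be steered by feedback, by external forcing, or by moving heterogeneities [1]. Löber and Engel [2] proposed an open-loop scheme that needs only the profile and velocity of the free wave. A forcing proportional to the Goldstone mode is moved along a prescribed protocol $X(t)$.

The wave will not start exactly at $X(0)$, so the offset $\Delta$ between wave and protocol must be shown to stay bounded. Löber [3] derived a first-order equation for $\Delta$. Generically it has two stationary points, $0$ and $\Delta_2$, and no protocol can carry $\Delta$ out of the interval between them. He pointed out that stability of the RDS itself does not follow. The reduced argument was later used for shape control, where a rigorous justification was deferred [4], and for neural fields [5]. For traveling spots the region of stability was mapped numerically [6]. A rigorous tracking result for slowly moving habitats [7] relies on an asymptotically stable state. No such state is available here, because all translates of the wave are neutral whenever the control is off.

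The gap cannot be closed by an error estimate alone. At $\Delta_2$ the first-order velocity vanishes, and an oscillating protocol can accumulate the neglected second-order terms for an unlimited time.

We identify these terms and show that their sign decides stability for the full RDS (Theorem 1). We determine the sign for the Schlögl model at all parameter values (Theorem 2) and remove the amplitude restriction for slow fronts (Theorem 3). Finally, we show that the conclusion of [3] is false for some RDS, even under arbitrarily weak control (Theorem 4).

Two ideas are borrowed. Second-order drift of waves is known for noisy forcing [8], and as an obstruction to small-time controllability [9]. The passage from a frequency inequality to a quadratic functional is the Kalman–Yakubovich–Popov lemma [10, 11].

Section II derives an exact equation of motion, and Sec. III proves the criterion. Sections IV, V and VI treat single component models, multicomponent models and stationary solutions. Section VII concludes. Three longer proofs are placed in the appendices.

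## II. Exact equation of motion for controlled waves

As in the stability analysis of [3], the coupling matrix is the identity:

$$\partial_tu=D\partial_x^2u+R(u)+\eta(t)\,U'(x-X(t)),\qquad \eta=c-\dot X. \tag{1}$$

Here $u\in\mathbb R^n$, $D$ is diagonal and positive, and $R$ is smooth. The free wave $U(x-ct)$ approaches its limits exponentially, together with its derivatives. A *protocol* is a locally Lipschitz function $X$, and its *amplitude* is $\sup|\eta|$. For every protocol, $U(x-X(t))$ solves (1).

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2$, and $\|\cdot\|_k$ for the norm of $H^k$. We assume that $0$ is an algebraically simple eigenvalue of

$$L=D\partial_\xi^2+c\partial_\xi+R'(U),$$

and that the remaining spectrum lies in a half plane $\operatorname{Re}\lambda\le-\lambda_0<0$. The response function $\psi$ satisfies $L^\dagger\psi=0$ and $\langle\psi,U'\rangle=1$. The map $\Pi f=f-\langle\psi,f\rangle U'$ projects onto $Y=\{v\in L^2:\langle\psi,v\rangle=0\}$, where $e^{tL}$ decays exponentially [12].

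Near the family of translates of $U$, the position $\phi$, the deformation $v$ and the offset $\Delta$ are defined by

$$u(x,t)=U(x-\phi)+v(x-\phi,t),\qquad v\in Y,\qquad\Delta=\phi-X .$$

Put $N(v)=R(U+v)-R(U)-R'(U)v$. Inserting the decomposition into (1) gives

$$\partial_tv=Lv+N(v)+(\dot\Delta-\eta)(U'+v')+\eta\,U'(\cdot+\Delta).$$

Pairing with $\psi$ and applying $\Pi$, respectively, we obtain

$$\dot\Delta=\frac{\eta F(\Delta)-\eta\langle\psi',v\rangle-\langle\psi,N(v)\rangle}{1-\langle\psi',v\rangle}, \tag{2}$$

$$\partial_tv=Lv+\eta\,b_\Delta+\Pi\big[N(v)+(\dot\Delta-\eta)v'\big], \tag{3}$$

where

$$F(\Delta)=1-\langle\psi,U'(\cdot+\Delta)\rangle,\qquad b_\Delta=\Pi\,U'(\cdot+\Delta).$$

Both $F$ and $b_\Delta$ are bounded, Lipschitz, and zero at $\Delta=0$. Moreover $F(\pm\infty)=1$. Setting $v=0$ in (2) gives the reduced equation $\dot\Delta=\eta F(\Delta)$ of [3].

**Lemma 1.** There are $\mu,C>0$ and a quadratic form $E(v)$, equivalent to $\|v\|_1^2$, such that the following holds for small $\epsilon$. If $|\eta|\le\epsilon$ and $\|v(0)\|_1\le\epsilon$, the solution exists for all $t\ge0$ and

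$$\|v\|_1\le C\epsilon,\qquad \dot E\le-\mu E+C\eta^2\min(1,\Delta^2),\qquad|\dot\Delta-\eta F(\Delta)|\le C(\eta^2+E). \tag{4}$$

If also $\Delta_0=\Delta(0)\neq0$ and $\|v(0)\|_1\le\epsilon|\Delta_0|$, then $\Delta$ never vanishes.

*Proof.* The difference $u-U(\cdot-X)$ solves a semilinear parabolic equation in $H^1$. Its strong solution continues as long as its $H^1$ norm stays bounded [12].

Set $E=\|v\|_1^2+K\int_0^\infty\|e^{tL}v\|^2dt$ with $K$ large. If $\partial_tv=Lv+f$ in $Y$, integration by parts gives $\dot E\le-\mu'\|v\|_2^2+C\|f\|^2$ with $\mu'>0$. While $\|v\|_1\le\sqrt\epsilon$, the last term in (3) has norm at most $C\sqrt\epsilon\,\|v\|_1$. This gives the second inequality in (4). Hence $E\le C\epsilon^2$, so the bound $\sqrt\epsilon$ is never reached. The third inequality follows from (2).

While $y=E/\Delta^2\le1$, Eq. (2) gives $|\dot\Delta|\le C\epsilon|\Delta|$. Therefore $\dot y\le-(\mu-C\epsilon)y+C\epsilon^2$. Since $y(0)\le C\epsilon^2$, we have $y\le C\epsilon^2$ and $|\Delta|\ge|\Delta_0|e^{-C\epsilon t}$ for all times. ∎

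## III. Stability of position control: general approach

We call $\Delta_0$ *unconditionally stable* if, for some $\epsilon>0$, the solution with $\Delta(0)=\Delta_0$ and $v(0)=0$ has bounded $\Delta$ under every protocol of amplitude at most $\epsilon$. Let $\Sigma$ be the set of these offsets.

We adopt the generic assumption of [3]: $F$ has exactly two zeros, $0$ and $\Delta_2$, both simple. After a reflection of $x$ we may take $\Delta_2<0$. Then $F<0$ between the zeros and $F>0$ outside.

Lemma 1 shows that the stationary point $0$ cannot be crossed. To study $\Delta_2$, define

$$b=U'(\cdot+\Delta_2)-U',\qquad\ell(v)=-\langle\psi',v\rangle,\qquad Q(v,w)=-\tfrac12\langle\psi,R''(U)[v,w]\rangle .$$

With $\delta=\Delta-\Delta_2$, Eqs. (2) and (3) become

$$\begin{aligned}\dot\delta&=\eta\ell(v)+Q(v,v)+O\big(|\eta\delta|+(|\eta|+\|v\|_1)\|v\|_1^2\big),\\ \partial_tv&=Lv+\eta b+O\big(|\eta\delta|+(|\eta|+\|v\|_1)\|v\|_1\big).\end{aligned} \tag{5}$$

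The second error is measured in $L^2$, and both estimates hold for all $\delta$. The *drift spectrum* and its lower bound are

$$M(\omega)=\operatorname{Re}\ell(v_\omega)+Q(v_\omega,\bar v_\omega),\qquad v_\omega=(i\omega-L|_Y)^{-1}b,\qquad m=\inf_{\omega\in\mathbb R}(1+\omega^2)M(\omega).$$

The function $M$ is continuous, bounded and even. For $\eta\in L^2(0,\infty)$, let $v^\eta$ solve $\partial_tv=Lv+\eta b$ with $v(0)=0$. By Plancherel's theorem,

$$\int_0^\infty\big[\eta\ell(v^\eta)+Q(v^\eta,v^\eta)\big]dt=\frac1{2\pi}\int M(\omega)|\hat\eta(\omega)|^2d\omega. \tag{6}$$

**Theorem 1.** There are $\epsilon_0,C>0$ such that the following holds for $0<\epsilon\le\epsilon_0$.

(a) Let $m>0$, and let the initial data satisfy $\Delta_2+C\|v(0)\|_1^2\le\Delta_0\le0$ and $\|v(0)\|_1\le\epsilon\min(1,|\Delta_0|)$. Then every protocol of amplitude at most $\epsilon$ gives

$$\Delta_2-C\epsilon^2\le\Delta(t)\le0,\qquad\|v(t)\|_1\le C\epsilon\qquad\text{for all }t\ge0 .$$

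Moreover $\Sigma=[\Delta_2,0]$.

(b) Let $m<0$, and let $I\subset(-\infty,0)$ be compact. There is a smooth protocol of amplitude at most $\epsilon$, with $\eta(0)=0$, such that $\Delta(t)\to-\infty$ whenever $\Delta_0\in I$ and $v(0)=0$. Moreover $\Sigma=\{0\}$.

(c) For any $m$, let $|\eta|\le\epsilon$ and suppose $\eta$ does not change sign. If $v(0)=0$ and $\Delta_2+C\epsilon\le\Delta_0\le0$, then $\Delta_2-C\epsilon\le\Delta(t)\le0$ for all $t\geq 0$.

Part (a) uses the following lemma, proved in Appendix A.

**Lemma 2.** If $m>0$, there are $\nu>0$ and a bounded symmetric bilinear form $P$ on $Y$ such that

$$\eta\ell(v)+Q(v,v)+2P(v,Lv+\eta b)\ge\nu\|v\|_1^2\qquad\text{for all }\eta\in\mathbb R,\ v\in Y\cap H^2 .$$

*Proof of Theorem 1.* The bounds $\Delta\le0$ and $\|v\|_1\le C\epsilon$ come from Lemma 1. For $\Delta_0=0$ the solution is $U(x-X)$.

*Constant forcing.* If $\eta=\pm\epsilon'$ and $\|v(0)\|_1\le\epsilon'$, then $\dot\Delta=\pm\epsilon'F(\Delta)+O(\epsilon'^2)$ by (4). Given $\sigma>0$, the following therefore hold for small $\epsilon'$:

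1. $\eta=\epsilon'$ brings all of $I$ into $|\delta|\le\sigma$ after a common time.
2. $\eta=-\epsilon'$ sends every offset with $\delta\le-\sigma$ to $-\infty$.
3. $\eta=\epsilon'$ sends every offset with $\Delta\ge\sigma$ to $+\infty$.

Switching such a forcing on or off smoothly changes $\Delta$ by only $O(\epsilon')$. In particular, $0\in\Sigma\subset[\Delta_2,0]$.

(a) Let $\mathcal H=\delta+P(v,v)$. By (5), Lemma 2 and $|\delta|\le|\mathcal H|+C\|v\|^2$,

$$\dot{\mathcal H}\ge(\nu-C\epsilon)\|v\|_1^2-C\epsilon|\mathcal H|\ge-C\epsilon|\mathcal H| .$$

Since $\mathcal H(0)\ge0$, it follows that $\mathcal H\ge0$ for all times. Thus $\delta\ge-C\|v\|^2\ge-C\epsilon^2$.

(b) Choose $\omega_0$ with $M(\omega_0)<0$. A long smooth wave packet $\eta_1\in C_c^\infty(0,\infty)$ of frequency $\omega_0$ makes (6) negative. Apply $\eta=\alpha\eta_1$, with $\alpha>0$ small, to the state $\delta=0$, $v=0$.

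By (4) and Gronwall's inequality, $\|v\|_1\le C\alpha e^{-\mu t/2}$ and $\delta=O(\alpha^2)$. By (5), $v-\alpha v^{\eta_1}$ is $O(\alpha^2)$ and decays exponentially. Hence

$$\delta(\infty)=\frac{\alpha^2}{2\pi}\int M|\hat\eta_1|^2d\omega+O(\alpha^3).$$

Fix $\alpha$ so small that $|\alpha\eta_1|\le\epsilon$ and $\delta(\infty)=-3\sigma<0$.

After the packet has ended, $|\dot\Delta|\le CE$ and $E$ decays at a uniform rate. By continuous dependence, there is $\sigma'>0$ such that the same packet takes all states with $|\delta|+\|v\|_1\le\sigma'$ to $\delta\le-2\sigma$. A common waiting time then makes $\|v\|_1$ as small as we wish.

The required protocol has three stages. Decelerate weakly as in item 1 until $|\delta|+\|v\|_1\le\sigma'$. Apply the packet and wait. Then accelerate weakly as in item 2.

(c) For large $K$, Eq. (4) shows that $G=\Delta-KE$ satisfies $G=\Delta+O(\epsilon^2)$ and $\dot G\ge\eta F(\Delta)-C_1\epsilon|\eta|$. The zero $\Delta_2$ is simple, so for large $C_2$ we have $\dot G\ge0$ near the level $\Delta_2+C_2\epsilon$ if $\eta\le0$, and near the level $\Delta_2-C_2\epsilon$ if $\eta\ge0$. So $G$ cannot cross that level downward. ∎

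By (c), purely accelerating or decelerating protocols never reveal the instability in (b).

## IV. Single component models

Rescaling $x$ by $\sqrt2$ and $t$ by $2$, we write the Schlögl model with $D=1$ and

$$R(u)=2u(1-u)(u-a),\qquad U=\frac1{1+e^\xi},\qquad c=1-2a .$$

The spectral assumption is classical for this front [12]. The symmetry $u(x)\mapsto1-u(-x)$ exchanges $a$ and $1-a$, so we take $0<a<1/2$. Set

$$s=-U'=U(1-U),\qquad g=e^{c\xi/2}s,\qquad W=g'/g=2U-a-\tfrac12 .$$

Then $\psi=-e^{c\xi}s/\|g\|^2$. The function $1-F$ is a convolution of log-concave functions and hence log-concave [13]. Since $F'(0)=c/2>0$, there is exactly one further zero $\Delta_2=-d<0$, and it is simple.

**Theorem 2.** For every $a\in(0,1/2)$ we have $m>0$. Hence Theorem 1(a) applies and $\Sigma=[\Delta_2,0]$.

*Proof.* We first rewrite $M$. Put

$$\rho=e^{-d},\qquad\varphi=U+\frac{\rho}{1-\rho},\qquad k=\frac{s(\xi-d)}{s(\xi)}\propto\varphi^{-2},\qquad q=gk'=\frac{2sgk}{\varphi}.$$

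With $v_\omega=U'h$, the resolvent equation reads

$$i\omega h-h''-2Wh'=k-1,\qquad\int g^2h=0. \tag{7}$$

Its characteristic roots at $\pm\infty$ show that $v_\omega$ and its derivatives are $O(e^{-\beta|\xi|})$ for every $\beta<1$. This justifies the integrations by parts below.

Differentiating (7), we find that the Darboux transform $Z=gh'$ solves

$$(i\omega+H)Z=q,\qquad H=-\partial_\xi^2+W^2+2s .$$

The potential equals $2(U-a)^2+\frac14+a(1-a)>\frac14$, and $Hg=4sg$. We may therefore write

$$Z=S-i\omega T,\qquad T=(H^2+\omega^2)^{-1}q,\qquad S=HT .$$

Using $g^2U'R''(U)=(2sg^2)'$ and $\int g^2h=0$, the definition of $M$ becomes

$$\|g\|^2M=\tfrac12\int gS+2\int sg\operatorname{Re}(\bar hZ).$$

Equation (7) says $i\omega h=k-1+(Z'+WZ)/g$. For $\omega\ne0$ it follows that

$$g\operatorname{Re}(\bar hZ)=g(k-1)T+J,\qquad J=TS'-ST',\qquad J'=|Z|^2-qT .$$

Since $\int gS=4\int sgT$, we get $\|g\|^2M=\int\varphi qT+2\int sJ$. Since $\varphi'=-s$, we also have $\int sJ=\int\varphi(|Z|^2-qT)$. Therefore

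$$\|g\|^2M=\int\varphi|Z|^2+\int sJ=2\int\varphi|Z|^2-\int\varphi qT. \tag{8}$$

By continuity, (8) also holds at $\omega=0$.

As $\omega\to\infty$, both $i\omega Z$ and $\omega^2T$ tend to $q$ in $L^2$. Hence $\omega^2\|g\|^2M\to\int\varphi q^2>0$. Appendix B shows that (8) is positive at every finite $\omega$. Thus $m>0$. ∎

The sign of $M$ also accounts for a discrepancy reported in [3]. For small constant $\eta$, put $v=\eta\tilde v$ in (2) and (3). The implicit function theorem gives a stationary state at

$$\Delta=\Delta_2-\eta\,M(0)/F'(\Delta_2)+O(\eta^2).$$

Because $M(0)>0>F'(\Delta_2)$, deceleration moves this state toward the origin and acceleration moves it away. The simulations in [3] show shifts in these two directions.

For slow fronts the restriction on the amplitude can be dropped.

**Theorem 3.** There are $c_0,C>0$ such that the following holds for $0<c<c_0$. Let $X$ be any protocol, of any amplitude, and let $v(0)=0$ and $\Delta_0\in[\Delta_2,0]$. Then for all $t\ge0$,

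$$0\le U(x-X(t))-u(x,t)\le C|\Delta_2|,\qquad\|U(\cdot-X(t))-u(\cdot,t)\|\le C|\Delta_2| .$$

Moreover $\Delta_2\to0$ as $c\to0$.

In particular, every point where $u=1/2$ stays within $O(|\Delta_2|)$ of the protocol. The proof is in Appendix C.

## V. Multicomponent models

The function $F$ depends only on $U$ and $L$, whereas $M$ also involves $R''(U)$. With two components these can be varied independently. Let $R$ be the Schlögl kinetics with $0<a<1/2$, and consider

$$\begin{aligned}\partial_tu_1&=\partial_x^2u_1+R(u_1)-\gamma\,(u_2-u_1^2)^2,\\ \partial_tu_2&=\partial_x^2u_2+2u_1R(u_1)-2u_1^2(1-u_1)^2-(u_2-u_1^2).\end{aligned} \tag{9}$$

**Theorem 4.** For every real $\gamma$, system (9) has the stable wave $(U,U^2)$ with velocity $c$. The control, the operator $L$ and the reduced equation do not depend on $\gamma$. There is $\gamma_*\in(0,\infty)$ such that $\Sigma=[\Delta_2,0]$ for $\gamma<\gamma_*$ and $\Sigma=\{0\}$ for $\gamma>\gamma_*$.

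*Proof.* The wave is verified using $U'=-U(1-U)$. The term containing $\gamma$ vanishes to second order on it. So $L$ is lower triangular, and its diagonal entries are the Schlögl operator and $\partial_\xi^2+c\partial_\xi-1$. The spectral assumption holds, the response function is $(\psi,0)$, and $F$ is that of the Schlögl model.

The first component of $v_\omega=(v_1,v_2)$ is also that of the Schlögl model. Hence

$$M_\gamma=M_0-\gamma\,n(\omega),\qquad n(\omega)=\int|\psi|\,|v_2-2Uv_1|^2\ge0,$$

where $M_0$ is the Schlögl drift spectrum. As $\omega\to\infty$,

$$i\omega(v_2-2Uv_1)\to2\,[U(\xi-d)-U(\xi)]\,U'(\xi-d)\not\equiv0 .$$

Thus $(1+\omega^2)n$ is bounded and has a positive limit. It follows that $m(\gamma)$ is finite, concave and nonincreasing, and tends to $-\infty$ as $\gamma\to\infty$. By Theorem 2, $m(0)>0$. So $m(\gamma)$ changes sign at exactly one point $\gamma_*>0$, and Theorem 1 applies on both sides. ∎

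Consequently, no criterion based only on the equation of motion can decide unconditional stability for all RDS.

## VI. Stability of position control of stationary solutions

For a stable standing front of a single component model, $\psi$ is proportional to $U'$, and

$$F(\Delta)=\frac{\|U'(\cdot+\Delta)-U'\|^2}{2\|U'\|^2}>0\qquad(\Delta\ne0). \tag{10}$$

Items 2 and 3 in the proof of Theorem 1 use only Lemma 1 and the positivity of $F$. They give $\Sigma=\{0\}$. The absence of a region of stability predicted in [3] therefore holds for the full equation. Together with Theorem 2, this determines $\Sigma$ for the Schlögl model for every $a\in(0,1)$.

## VII. Conclusions

The two ends of the interval found in [3] behave differently in the full RDS. The end $\Delta=0$ is an exact solution and is not crossed. The end $\Delta_2$ either persists as a one-way barrier or can be crossed by arbitrarily weak oscillations, according to the sign of $m$. Evaluating $M$ requires only a linear resolvent problem at the free wave.

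The borderline case $m=0$ is not decided here. Protocols of large amplitude are covered only for slow Schlögl fronts, and the thresholds $\epsilon_0$ and $c_0$ are not computed.

## Appendix A: Proof of Lemma 2

We follow the variational method of Willems [10]. A direct proof is included because our quadratic form contains no $\eta^2$ term.

Since $b$ is smooth, $\|v_\omega\|_1^2\le C/(1+\omega^2)$. Choose $\nu>0$ with $M(\omega)\ge2\nu\|v_\omega\|_1^2$ for all $\omega$. For $v_0\in Y$ and $\eta\in L^2(0,\infty)$, put $v^0=e^{tL}v_0$ and $v=v^0+v^\eta$, and define

$$\mathcal J(v_0,\eta)=\int_0^\infty\big[\eta\ell(v)+Q(v,v)-\nu\|v\|_1^2\big]dt .$$

Let $A^2=\int_0^\infty\|v^\eta\|_1^2dt$. By (6), $\mathcal J(0,\eta)\ge\nu A^2$. The energy estimate for $e^{tL}$ gives $\int_0^\infty\|v^0\|_1^2dt\le C\|v_0\|^2$.

All cross terms in $\mathcal J$ are bounded by $CA\|v_0\|$. This is clear except for $\int\eta\,\ell(v^0)dt$. For that term, note that $b\ne0$ and

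$$\|b\|^2\eta=\frac d{dt}\langle b,v^\eta\rangle-\langle L^\dagger b,v^\eta\rangle,\qquad\frac d{dt}\ell(v^0)=-\langle L^\dagger\psi',v^0\rangle,$$

and integrate by parts in time.

Thus $\mathcal J\ge\nu A^2-CA\|v_0\|-C\|v_0\|^2$, and $\mathcal J(v_0,0)\le C\|v_0\|^2$. The infimum $V(v_0)=\inf_\eta\mathcal J(v_0,\eta)$ therefore satisfies $|V(v_0)|\le C\|v_0\|^2$. It inherits homogeneity and the parallelogram law from $\mathcal J$. Hence $V(v)=P(v,v)$ for a bounded symmetric form $P$.

Let $v_0\in Y\cap H^2$. Take $\eta$ constant on $[0,t]$ and minimize over its later values:

$$V(v_0)\le\int_0^t\big[\eta\ell(v)+Q(v,v)-\nu\|v\|_1^2\big]dt'+V(v(t)).$$

Subtract $V(v_0)$, divide by $t$ and let $t\to0$. ∎

## Appendix B: Positivity of the Schlögl drift spectrum

We show that (8) is positive. Write $\theta=1-U$.

### 1. The case $a\ge1/10$ or $\omega^2\ge1/50$

Put $y=s^{1/2}T$ and $f=s^{1/2}S$. Then $\int sJ=-2\int fy'$, and

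$$f=-y''+(2U-1)y'+Vy,\qquad V=2U^2-4aU+a+a^2 .$$

Since $\varphi>U$, the first expression in (8) gives

$$\|g\|^2M>\int\big[f^2/\theta+\omega^2y^2-2fy'\big].$$

Use $f^2/\theta\ge2\lambda fy-\theta\lambda^2y^2$ with $\lambda=2U+a$, together with

$$-2\int fy'=\int\big[-2(2U-1)y'^2+V'y^2\big],$$

$$2\int\lambda fy=\int\Big[2\lambda y'^2+\big(2\lambda V-\lambda''-((2U-1)\lambda)'\big)y^2\Big].$$

The result is

$$\|g\|^2M>\int2(1+a)y'^2+\int\big[\omega^2+a^2+2a^3-(4-6a+3a^2)U+(8-14a)U^2+4U^3\big]y^2 .$$

For constants $\alpha,\beta$, expanding $\int(y'-(\alpha U-\beta)y)^2\ge0$ gives

$$\int y'^2\ge\int\big[\alpha s-(\alpha U-\beta)^2\big]y^2 .$$

Replace $2(1+a)$ by $2$ and take $\alpha=\frac74-2a$. Then $\|g\|^2M>\int p\,y^2$, where

$$p=\omega^2+a^2+2a^3-2\beta^2+\big[7\beta-\tfrac12+(2-8\beta)a-3a^2\big]U-\big(\tfrac{13}8-4a+8a^2\big)U^2+4U^3 .$$

If $a^2+\omega^2\ge1/50$, take $\beta=1/10$. Then

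$$p=\big(\omega^2+a^2-\tfrac1{50}\big)+\big[2a^3+(\tfrac65a-3a^2)U\big]+4a(1-2a)U^2+U\big(\tfrac15-\tfrac{13}8U+4U^2\big).$$

The square bracket is affine in $U$ and nonnegative at $U=0$ and $U=1$, because $2a^2-3a+\frac65>0$. The last quadratic has negative discriminant. So $p\ge0$. This covers $\omega^2\ge1/50$ and also $a\ge1/7$.

If $1/10\le a\le1/7$, take $\beta=3/40$. The constant term of $p$ is then positive, and

$$p\ge U(0.135-1.305\,U+4U^2)\ge0,$$

because $1.305^2<16\cdot0.135$.

### 2. The case $a\le1/10$ and $\omega^2\le1/50$

Here $4/5\le c<1$. We first show that $\rho<2^{-10}$. For any $d>0$, with $\rho=e^{-d}$, the closed formula of [3] reads in our scaling

$$1-F(-d)=\frac{\int g^2k}{\int g^2}=\frac{6\rho^{1+a}\,[a\sinh((1-a)d)-(1-a)\sinh(ad)]}{a(1-a)(1-2a)(1-\rho)^3}.$$

At $a=1/10$ and $\rho=2^{-10}$, the numerator exceeds $0.073$ and the denominator is below $0.072$. The ratio increases with $c$, because $g^2=e^{c\xi}s^2$ and $k$ increases with $\xi$. So $F(-10\ln2)<0$ for all $c\ge4/5$, and the zero of $F$ has $\rho<2^{-10}$.

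Put

$$\tau=\theta(\xi-d),\qquad\sigma=\tau(1-\tau),\qquad\zeta=\tau/\theta=\rho+(1-\rho)\tau .$$

The last expression in (8) is homogeneous in $\varphi$ and in $q$. We may therefore normalize $\varphi=1/\zeta$ and $q=g\sigma\zeta$.

Let $\chi=g\zeta^{1/2}$. Using $\zeta'/\zeta=\theta-\tau=(1-\rho)\sigma/\zeta$ and $s=\rho\sigma/\zeta^2$, we find

$$H\chi=\Omega\chi,\qquad\Omega=\frac{\sigma}{4\zeta}\Big(3\zeta+B+\frac{7\rho}\zeta\Big),\qquad B=3-2c+\rho(3+2c)\ge1 .$$

Since $3\zeta+B\ge2\sqrt{3B\zeta}$, we have $H\chi\ge\frac12\sqrt{3B}\,\varphi q$. The maximum principle gives $0\le H^{-1}(\varphi q)\le2\chi/\sqrt{3B}$. Two applications of the Cauchy–Schwarz inequality yield

$$\int\varphi qT=\int S\,H^{-1}(\varphi q)\le\frac2{\sqrt{3B}}\Big(\int\varphi|Z|^2\int\chi^2\zeta\Big)^{1/2},$$

$$\Big(\int\chi q\Big)^2=\Big|\int Z\,(\Omega+i\omega)\chi\Big|^2\le\int\varphi|Z|^2\int(\Omega^2+\omega^2)\chi^2\zeta .$$

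So (8) is positive if

$$3B\Big(\int\chi q\Big)^2>\int\chi^2\zeta\,\int(\Omega^2+\omega^2)\chi^2\zeta .$$

Up to a constant, $\chi^2\zeta\,d\xi=\theta^2\tau^{c-1}(1-\tau)^{1-c}d\tau$. Also $q/(\chi\zeta)=(1-\tau)(\tau\theta)^{1/2}$. Let $\mathbb E$ denote the mean over $\tau$ with the Beta$(c,2-c)$ law. Since $\theta\le1$, it suffices to prove

$$3B\,\Big(\mathbb E\big[(1-\tau)\tau^{1/2}\theta^{5/2}\big]\Big)^2>\mathbb E[\theta^2\Omega^2]+\omega^2. \tag{11}$$

*Right side.* We have $\rho/\zeta\le1-\theta+\rho$ and $B+7\rho<3/2$. Hence

$$4\theta\Omega\le(1-\tau)\big[3\tau+\theta^2(\tfrac{17}2-7\theta)\big]\le(1-\tau)(3\tau+2).$$

Using $(2-c)(3-c)\le2B$,

$$\mathbb E[\theta^2\Omega^2]\le\frac{(2-c)(3-c)}{96}\Big[4+3c+\frac9{20}c(c+1)\Big]\le\frac{7.9}{48}B .$$

So the right side of (11) is less than $0.185\,B$.

*Left side.* The quantity

$$\mathbb E[(1-\tau)\tau^{1/2}]=\frac{8(2-c)}{15\sqrt\pi}\,\frac{\Gamma(c+\frac12)}{\Gamma(c)}$$

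is log-concave in $c$, because the trigamma function decreases. It equals $4/(5\pi)$ at $c=1/2$ and $4/15$ at $c=1$. It therefore exceeds $0.26$ on $[4/5,1]$.

The weight $(1-\tau)\tau^{1/2}$ turns the law into Beta$(c+\frac12,3-c)$. Under this law, $1/\theta=1+\rho(1-\tau)/\tau$ has mean

$$1+\rho\,\frac{3-c}{c-1/2}<1.008 .$$

By Jensen's inequality, the left side of (11) exceeds $3B\cdot0.26^2\cdot1.008^{-5}>0.194\,B$. This proves (11). ∎

## Appendix C: Protocols of arbitrary amplitude

By (10) and continuity, $F(-d_0)>0$ for each fixed $d_0>0$ once $c$ is small. Hence $d\to0$ as $c\to0$.

We work in the frame $\xi=x-ct$ and write $f_p=f(\cdot-p)$. Put

$$p=X-ct,\qquad\varepsilon=d\|s\|,\qquad w=(U_p-u)/\varepsilon .$$

The velocity of the protocol drops out of the equation for $w$:

$$\partial_tw=\mathcal G(w,p):=w''+cw'+R'(U_p)w-\tfrac\varepsilon2R''(U_p)w^2-2\varepsilon^2w^3. \tag{12}$$

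We may assume $p(0)=0$ and $\Delta_0\ne0$. By the maximum principle, $w$ is global, positive and integrable, and $\partial_tw\le w''+cw'+Cw$. This inequality turns a uniform $L^2$ bound into a uniform $L^\infty$ bound. It therefore suffices to bound $\|w\|$.

**A trapping region.** Let

$$e=s/\|s\|,\qquad w_*=(U-U_{-d})/\varepsilon,\qquad\psi_*=e^{c\xi}s_{-d}/\|s\|,\qquad z=w_*-(1-\kappa)\psi_*,$$

where $\kappa\in(0,\frac14)$ is a small constant. As $c\to0$, both $w_*$ and $\psi_*$ tend to the function $e$, and $z\to\kappa e$, in $L^1$ and in every $H^k$. The relation $F(-d)=0$ gives $\langle\psi_*,w_*'\rangle=0$, and hence $\langle w_*,z'\rangle=0$. Define

$$\mathcal H(w)=\inf_q\|w-z_q\|^2-\|w_*-z\|^2,\qquad\Xi(w,p)=\langle w-z,\mathcal G(w,p)\rangle .$$

For positive integrable $w$ the infimum is attained. Indeed, $q\mapsto\langle w,z_q\rangle$ vanishes at infinity and has positive integral.

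The initial data are $(U-U_{-\lambda d})/\varepsilon$ with $0\le\lambda\le1$. Their squared distance from $z$ converges in $C^1[0,1]$ to $(\lambda-\kappa)^2$. For small $c$ it is therefore largest at $\lambda=1$. Thus $\mathcal H(w(0))\le0$.

*Claim.* There is an integer $j$ with the following property. If $c\le1/j$, $w\ge0$, $0\le\mathcal H(w)\le1/j$, and the infimum is attained at $q=0$, then $\Xi(w,p)\le j\mathcal H(w)$ for all $p$.

By translation invariance, the claim bounds the upper right derivative of $\mathcal H(w(t))$ by $2j\mathcal H$ whenever $0\le\mathcal H\le1/j$. So $\mathcal H\le0$ persists. This gives $\|w\|\le\|z\|+\|w_*-z\|\le2$ and proves Theorem 3.

Suppose the claim fails. Then there is a sequence with $c\to0$, $\mathcal H\to0$ and $\Xi>j\mathcal H\ge0$ as $j\to\infty$. Below, the constants $C$ and $\mu$ do not depend on $\kappa$.

**Step 1: the sequence tends to $(e,0)$.** We have $\|w-\kappa e\|\to1-\kappa$. Since $\Xi\le-\frac12\|w'\|^2+C$, the sequence is bounded in $H^1$. Hence $\Xi=\Xi_0+o(1)$, where

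$$\Xi_0=-\langle w-\kappa e,\Lambda_pw\rangle,\qquad\Lambda_p=-\partial_\xi^2-R'(U_p)\big|_{a=1/2}.$$

The operator $\Lambda_p$ annihilates $e_p$ and satisfies $\langle v,\Lambda_pv\rangle\ge\mu\|v\|_1^2$ for $v\perp e_p$.

Write $w=Ae_p+v$ with $v\perp e_p$, so that $A\ge0$. Put $\beta=\|e-e_p\|$, and note that $\|e-e_p\|_1\le C\beta$. Then

$$\Xi_0=-\langle v,\Lambda_pv\rangle+\kappa\langle e-e_p,\Lambda_pv\rangle\le-\mu\|v\|_1^2+C\kappa\beta\|v\|_1 .$$

Therefore $\|v\|_1\le C\kappa\beta+o(1)$. For small $\kappa$ this forces $A\ge1/2$ eventually.

Optimality of $q=0$ gives $\langle w,e-e_p\rangle\ge-o(1)$. Thus $A\beta^2/2\le\beta\|v\|+o(1)$. For small $\kappa$ we conclude that $\beta\to0$. Hence $p\to0$, $v\to0$ in $H^1$, and $A\to1$.

**Step 2: expansion at $(w_*,0)$.** For every $c$ we have $\mathcal G(w_*,0)=0$. The derivatives of $\mathcal G$ at this point, in both $w$ and $p$, lie in the range of the linearization at $U_{-d}$. That range is orthogonal to $w_*-z=(1-\kappa)\psi_*$. So $\Xi$ and its gradient vanish exactly at $(w_*,0)$.

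Near $(e,0)$ in $H^1\times\mathbb R$, the second derivatives of $\Xi$ converge uniformly to those of $\Xi_0$. With $r=w-w_*$ and $y=r+pe'$, Taylor's formula gives

$$\Xi=-\langle y,\Lambda_0y\rangle+\kappa p\langle e',\Lambda_0y\rangle+o(\|r\|_1^2+p^2).$$

Optimality of $q=0$ and $\langle w_*,z'\rangle=0$ give $\langle r,z'\rangle=0$. So $\langle r,e'\rangle=o(\|r\|)$, and therefore $|p|+\|r\|_1\le C\|y\|_1$.

Furthermore, $\mathcal H=2(1-\kappa)\langle\psi_*,r\rangle+\|r\|^2$ gives

$$|\langle y,e\rangle|=|\langle r,e\rangle|\le\mathcal H+o(\|r\|).$$

For small $\kappa$, coercivity of $\Lambda_0$ now yields

$$\Xi\le-\big(\tfrac\mu2-C\kappa-o(1)\big)\|y\|_1^2+C\mathcal H^2\le C\mathcal H^2 .$$

This contradicts $\Xi>j\mathcal H$ for large $j$. ∎

## References

[1] A. S. Mikhailov and K. Showalter, Phys. Rep. **425**, 79 (2006).

[2] J. Löber and H. Engel, Phys. Rev. Lett. **112**, 148305 (2014).

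[3] J. Löber, *Stability of position control of traveling waves in reaction-diffusion systems*, arXiv:1312.7753.

[4] J. Löber, S. Martens, and H. Engel, *Shaping wave patterns in reaction-diffusion systems*, arXiv:1405.4321.

[5] A. Ziepke, S. Martens, and H. Engel, *Control of nonlinear wave solutions to neural field equations*, arXiv:1806.10938.

[6] S. Martens, C. Ryll, J. Löber, F. Tröltzsch, and H. Engel, *Control of traveling localized spots*, arXiv:1703.04246.

[7] B. Barker, E. Fleurantin, M. Holzer, C. K. R. T. Jones, and S. Wieczorek, *Rate-induced tipping in a non-uniformly moving habitat and determination of the critical rate*, arXiv:2603.06808.

[8] C. Hamster and H. J. Hupkes, *Stability of traveling waves for systems of reaction-diffusion equations with multiplicative noise*, arXiv:1808.04283.

[9] K. Beauchard and F. Marbach, *Unexpected quadratic behaviors for the small-time local null controllability of scalar-input parabolic equations*, arXiv:1712.09790.

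[10] J. C. Willems, IEEE Trans. Autom. Control **16**, 621 (1971).

[11] M. Anikushin, *Frequency theorem for parabolic equations and its relation to inertial manifolds theory*, arXiv:2011.12031.

[12] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, Berlin, 1981).

[13] A. Prékopa, Acta Sci. Math. (Szeged) **34**, 335 (1973).
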